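\documentclass[a4paper,11pt,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{defi}{Definition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[defi]{Remark}

\DeclareMathOperator{\D}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\jx}{\langle x\rangle}

\allowdisplaybreaks

\begin{document}

\title{\textsc{\Large\textbf{A Short Proof of Well-Posedness\\ for Unbounded Yudovich Solutions}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
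\maketitle

\begin{abstract}
Cobb and Koch have shown that the 2D Euler equations are globally well posed when the initial vorticity is bounded and the initial velocity grows, in quadratic mean, like $|x|^\alpha$ with $\alpha<\frac12$. We give a short proof of their theorem. The global bounds and the stability estimates both come from one weighted energy inequality, applied to the dilates of the solutions. A covering lemma then lets Yudovich's uniqueness argument run in its classical form. The proof also gives more: under a bound on the vorticity, the solution map is locally H\"older continuous in the Morrey norm of the data itself, where even continuity had been left open.
\end{abstract}

{\footnotesize\textbf{Mathematics Subject Classification (MSC2020):} 35Q31 (main), 76B03, 46E30 (secondary).}

\section{Introduction}

This article is about solutions of the incompressible Euler equations in the plane,
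\begin{equation}\label{eq:Euler}
\begin{cases}
\partial_t u+\D(u\otimes u)+\nabla\pi=0\\
\D(u)=0,
\end{cases}
\end{equation}
whose velocity $u(t,x)\in\R^2$ may grow as $|x|\to\infty$, and whose vorticity $\omega=\curl(u)=\partial_1u_2-\partial_2u_1$ is bounded but need not decay. Our aim is to simplify the proof of the well-posedness theorem of Cobb and Koch \cite[Theorem 1]{CK}.

\subsection{Presentation of the Problem}

Growth is measured by the local Morrey norms
\begin{equation*}
\|f\|_{L^2_\alpha}:=\sup_{R\geq1}R^{-1-\alpha}\|f\|_{L^2(B_R)},\qquad B_R=B(0,R),\quad\alpha\geq0,
\end{equation*}
which are finite when $|f(x)|\leq C(1+|x|)^\alpha$. The closure of the test functions in $L^2_\alpha$ is written $L^2_{\alpha,0}$. The data belong to the space $Y_\alpha$ of divergence-free fields with
\begin{equation*}
\|u\|_{Y_\alpha}:=\|u\|_{L^2_\alpha}+\|\curl(u)\|_{L^\infty}<\infty.
\end{equation*}

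Three difficulties arise in this class. First, no conserved quantity controls the velocity. Second, the uniqueness proof of Yudovich \cite{Y} uses the norms $\|\nabla u\|_{L^q}$ and $\|u\|_{L^\infty}$, which may all be infinite. Third, every function $u=g(t)$ solves \eqref{eq:Euler}, so a condition at infinity is needed. It is expressed with Chemin's space
\begin{equation*}
\mc S'_h:=\big\{f\in\mc S',\quad\chi(\lambda D)f\longrightarrow0\ \text{ in }\mc S'\text{ as }\lambda\to\infty\big\},
\end{equation*}
where $\chi$ is a cut-off function equal to $1$ near the origin.

\subsection{Previous and Related Results}

Serfati \cite{Serfati} solved \eqref{eq:Euler} for bounded velocity and vorticity, by separating the near and far parts of the Biot--Savart kernel. Cozzi and Kelliher \cite{CoKe} allowed growth below the square root for finite times, and much slower growth for all times. Cobb and Koch \cite{CK} obtained global solutions in $Y_\alpha$ for every $\alpha<\frac12$. Their result has since been applied to random vorticities \cite{ILN}. We know of no other proof of it.

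Several ideas used below come from earlier work. Zelik \cite{Z} introduced energy estimates with the weight $(R^3+|x|^3)^{-1}$ and a large parameter $R$ for non-decaying plane flows. Chepyzhov and Zelik \cite{CZ} carried them over to the Euler equations, and adapted Yudovich's argument to weighted norms for bounded velocities. Our Lemma \ref{l:local} is a form of their local inequalities. For the Navier--Stokes equations, Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL} obtained global solutions in weighted $L^2$ spaces by combining a local-in-time bound with a dilation of the data, and we use this device too. The energy balance on balls and the splitting of the pressure into near and far parts follow \cite{Z,CK}. The use of $\mc S'_h$ to select the pressure is due to Cobb \cite{Cobb}.

\subsection{Main Result and Overview of the Paper}

Weak solutions are understood as in \cite{CK}, see Definition \ref{d:weak}.

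\begin{thm}\label{t:main}
Let $0\leq\alpha<\frac12$ and $u_0\in Y_\alpha$.
\begin{enumerate}[(i)]
\item There is exactly one weak solution $u\in L^\infty_{\rm loc}(\R_+;Y_\alpha)$ of \eqref{eq:Euler} with datum $u_0$ such that
\begin{equation}\label{eq:farField}
u(t)-u_0\in\mc S'_h
\end{equation}
for almost every $t$. Its pressure is unique up to a function of time. The solution lies in $C^0(\R_+;L^2_{\rm loc})$, and $u(0)=u_0$. For every $t\geq0$ it satisfies \eqref{eq:farField}, $\|\omega(t)\|_{L^\infty}\leq\|\omega_0\|_{L^\infty}$ and
\begin{equation}\label{eq:growth}
\|u(t)\|_{L^2_\alpha}\leq C(\alpha)\Big(1+t\big(1+t\|\omega_0\|_{L^\infty}\big)\|u_0\|_{L^2_\alpha}\Big)^{\frac{1+\alpha}{1-\alpha}}\|u_0\|_{L^2_\alpha}.
\end{equation}
\item If $u_0\in L^2_{\alpha,0}$, then $u(t)\in L^2_{\alpha,0}$ for all $t\geq0$.
\item Let $v$ be the solution with datum $v_0\in Y_\alpha$, let $\alpha\leq\gamma<1-\alpha$ and $T>0$, and let $K\geq\sup_{[0,T]}(\|u\|_{Y_\alpha}+\|v\|_{Y_\alpha})$. Then, with $C=C(\alpha,\gamma)$,
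\begin{equation}\label{eq:Holder}
\|u(T)-v(T)\|_{L^2_\gamma}\leq C\,\|u_0-v_0\|_{L^2_\gamma}^{\theta}\,K^{1-\theta},\qquad\theta=e^{-CKT}.
\end{equation}
In particular, for every $\Omega>0$, the map $v_0\mapsto v(T)$ is continuous for the norm $\|\cdot\|_{L^2_\alpha}$ at every point of the set $\{v_0\in Y_\alpha,\ \|\curl(v_0)\|_{L^\infty}\leq\Omega\}$.
\end{enumerate}
\end{thm}

This contains Theorem 1 of \cite{CK} together with the explicit estimate it refers to. There, \eqref{eq:Holder} is obtained for $\alpha<\gamma<1-\alpha$, and continuity in $L^2_\alpha$ only at points of $L^2_{\alpha,0}$. The endpoint $\gamma=\alpha$, and with it continuity at all points, appears to be new. The exponents $\gamma\geq1-\alpha$ are covered in Remark \ref{r:largeGamma}.

\begin{rmk}
Condition \eqref{eq:farField} is the condition $u(t)-u(0)\in\mc S'_h$ of \cite{CK}, with the understanding that $u(0)=u_0$, as in Section 6 of that paper. This equality has to be imposed, because every constant field is a weak solution with datum $0$.
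\end{rmk}

We estimate solutions in weighted $L^2$ norms rather than in Morrey norms. The Morrey norms are recovered at the end, as suprema over the dilates $R^{-1}u(t,Rx)$, which are again solutions. One energy inequality (Proposition \ref{p:energy}) is then used twice.

\medskip
\textbf{Existence.} Dilation by a large factor makes the datum small and leaves $\|\omega\|_{L^\infty}$ unchanged. The energy inequality shows that small solutions stay small for a long time.

\medskip
\textbf{Uniqueness.} The longest argument in \cite{CK} is the stability estimate. The difference of two solutions is bounded there in $L^\infty(B_R)$, at the cost of a power of $R$. This loss is compensated by a time-dependent Morrey exponent, an interpolation and an iteration over short time intervals, and continuity in $L^2_\alpha$ needs a further argument. We avoid the loss altogether. Lemma \ref{l:covering} shows that Yudovich's bound $\|\nabla v\|_{L^q}\lesssim q$ holds when Lebesgue measure is replaced by the normalized, weighted kinetic energy of the two flows. H\"older's inequality then gives the usual Osgood inequality.

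\medskip
\textbf{Far-field conditions.} We define the projected nonlinear term by duality. It belongs to $\mc S'_h$ by dominated convergence, and this identifies the pressure.

\subsubsection*{Layout of the Paper}

Section \ref{s:spaces} contains the estimates that do not involve time, and Section \ref{s:definitions} the notions of solution. Existence is proved in Section \ref{s:existence} and stability in Section \ref{s:uniqueness}. Section \ref{s:pressure} deals with \eqref{eq:farField} and concludes. No result of \cite{CK} is used. Apart from textbook analysis, we rely only on the classical existence theorem for compactly supported data, which is stated in Section \ref{s:existence}.

\section*{Notation and Conventions}

\begin{itemize}
\item The exponent $\alpha\in[0,\frac12[$ is fixed, and $\R_+=[0,\infty[$. The constants $C$, and those implied by $\lesssim$ and $\approx$, depend only on the exponents $\alpha,\beta,\gamma$ unless otherwise indicated.
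\item We fix a radial function $\chi\in\mc D(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1$. We write $\chi_r=\chi(\cdot/r)$ and $\jx=(1+|x|^2)^{1/2}$. The operator $\chi(\lambda D)$ is the Fourier multiplier with symbol $\chi(\lambda\xi)$.
\item A sum $\sum_r$ runs over the dyadic radii $r=1,2,4,\dots$
\item We set $\nabla^\perp=(-\partial_2,\partial_1)$, $F:\nabla\phi=\sum_{j,k}F_{jk}\partial_j\phi_k$ and $E(x)=\frac1{2\pi}\log|x|$. The Leray projection of a field $\phi\in\mc S$ is $\P\phi=\phi-\nabla E*\D(\phi)$.
\end{itemize}

\section{Function Spaces and Harmonic Analysis Lemmas}\label{s:spaces}

\begin{defi}
For $0<\beta<1$, we set
\begin{equation*}
\rho_\beta:=\sum_r r^{-2-2\beta}\chi_r^2\qquad\text{and}\qquad\|f\|_\beta^2:=\int\rho_\beta|f|^2\dx.
\end{equation*}
For $R\geq1$, the dilate of $f$ is $f^R(x):=R^{-1}f(Rx)$.
\end{defi}

Summing geometric series gives $\rho_\beta\approx\sum_r r^{-2-2\beta}\mathbf 1_{B_{4r}}\approx\jx^{-2-2\beta}$. Hence, for $R\geq1$,
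\begin{equation}\label{eq:basic}
\|f\|_{L^2(B_R)}\lesssim R^{1+\beta}\|f\|_\beta\qquad\text{and}\qquad\int\frac{|f||g|}{\jx^3}\dx\lesssim\|f\|_{1-\beta}\|g\|_\beta.
\end{equation}
For $0\leq\gamma<\beta$ and $R\geq1$, the identity $\|f^R\|_{L^2(B_r)}=R^{-2}\|f\|_{L^2(B_{rR})}$ and the convergence of $\sum_r r^{2\gamma-2\beta}$ give
\begin{equation}\label{eq:dilation}
R^{-1-\gamma}\|f\|_{L^2(B_R)}\leq R^{1-\gamma}\|f^R\|_\beta\lesssim\sup_{s\geq R}s^{-1-\gamma}\|f\|_{L^2(B_s)}\leq\|f\|_{L^2_\gamma}.
\end{equation}
We also note that a function $f\in L^2_\alpha$ lies in $L^2_{\alpha,0}$ if and only if $R^{-1-\alpha}\|f\|_{L^2(B_R)}\to0$ as $R\to\infty$. Indeed, this condition is closed and holds for test functions. Conversely, it implies that $\mathbf 1_{B_n}f\to f$ in $L^2_\alpha$, and $\mathbf 1_{B_n}f$ is a limit of test functions in $L^2\subset L^2_\alpha$.

The first lemma is an interior elliptic estimate. It rests on the Calder\'on--Zygmund inequality $\|\nabla^2E*g\|_{L^q}\leq Cq\|g\|_{L^q}$, valid for $2\leq q<\infty$ with an absolute constant (see \cite[Chapter II]{Stein} or \cite[Chapter 3]{Chemin}).

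\begin{lemma}\label{l:local}
Let $v\in L^2_{\rm loc}$ be divergence-free with bounded vorticity $\omega$. Let $x\in\R^2$ and $r>0$, and set $A=\|\omega\|_{L^\infty}+r^{-2}\|v\|_{L^2(B(x,2r))}$. Then $v$ is continuous and, for $2\leq q<\infty$,
\begin{equation*}
\|v\|_{L^\infty(B(x,r))}\leq CAr,\qquad\int_{B(x,r)}|\nabla v|^q\leq(CqA)^qr^2.
\end{equation*}
Moreover, for $0<\beta<1$ and $0<\epsilon\leq1$,
\begin{equation}\label{eq:pointwise}
|v(x)|\lesssim\epsilon\jx\|\omega\|_{L^\infty}+\epsilon^{-1}\jx^\beta\|v\|_\beta.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $v$ by $r^{-1}v(x+r\,\cdot)$, we may take $x=0$ and $r=1$. The field $v_1=\nabla^\perp E*(\mathbf 1_{B_2}\omega)$ satisfies $\|v_1\|_{L^\infty}\leq CA$ and $\|\nabla v_1\|_{L^q}\leq CqA$. In $B_2$ the difference $v-v_1$ has zero divergence and curl, so it is harmonic. Its $C^1(B_1)$ norm is therefore at most $C\|v-v_1\|_{L^2(B_2)}\leq CA$. This proves the first two bounds, and continuity follows from the Sobolev embedding. For \eqref{eq:pointwise}, take $r=\epsilon\jx$ and use $B(x,2r)\subset B_{3\jx}$ with \eqref{eq:basic}.
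\end{proof}

The next lemma is the key to stability. Its proof is a stopping argument of Calder\'on--Zygmund type: around each point we select the scale at which the two estimates of Lemma \ref{l:local} can be multiplied without loss.

\begin{lemma}\label{l:covering}
Let $0<\beta<1$, let $u,v$ be divergence-free, and set $U=|u|+|v|$. Assume that $\|\curl(u)\|_{L^\infty}+\|\curl(v)\|_{L^\infty}+\|U\|_\beta\leq K$. Then, for $2\leq q<\infty$,
\begin{equation*}
\int\rho_\beta|\nabla v|^qU^2\dx\leq(CqK)^q\int\rho_\beta U^2\dx.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $K>0$. Let $m(x,r)=r^{-2}\|U\|_{L^2(B(x,r))}$. If $r\geq\jx/10$, then $B(x,r)\subset B_{11r}$, and \eqref{eq:basic} gives $m(x,r)\lesssim r^{\beta-1}K\lesssim K$. Fix $A=CK\geq K$ such that $m(x,r)<A$ for all these $x$ and $r$.

Let $x$ be a point with $U(x)>0$. Since $U$ is continuous, $m(x,r)\to\infty$ as $r\to0$. So there is a largest radius $r=r_x$ with $m(x,r)=A$, and it satisfies
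\begin{equation*}
r<\jx/10,\qquad\int_{B(x,r)}U^2=A^2r^4,\qquad m(x,10r)<A.
\end{equation*}
By the last inequality, Lemma \ref{l:local} applies to $u$ and $v$ on $B(x,5r)$ with a constant at most $5A$. Thus $U\leq CAr$ on this ball, and
\begin{equation*}
\int_{B(x,5r)}|\nabla v|^qU^2\leq(CqA)^qA^2r^4=(CqA)^q\int_{B(x,r)}U^2.
\end{equation*}
As $5r<\jx/2$, we have $\rho_\beta\approx\rho_\beta(x)$ on $B(x,5r)$. We may therefore insert $\rho_\beta$ in both integrals, after increasing $C$.

The balls $B(x,r_x)$ with $x\in B_n\cap\{U>0\}$ have bounded radii. By Vitali's covering lemma, there is a countable disjoint subfamily whose five-fold enlargements cover $B_n\cap\{U>0\}$. Sum over this subfamily and let $n\to\infty$.
\end{proof}

The last lemma contains what the energy estimates require of the pressure.

\begin{lemma}\label{l:Leray}
Let $F$ be a matrix field with $\int|F|\jx^{-3}\dx<\infty$.
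\begin{enumerate}[(i)]
\item For $\phi\in\mc S$ we have $|\nabla\P\phi(x)|\leq C(\phi)\jx^{-3}$, where $C(\phi)$ is a Schwartz seminorm of $\phi$. Consequently, the formula
\begin{equation*}
\langle\P\D F,\phi\rangle:=-\int F:\nabla\P\phi\dx
\end{equation*}
defines a tempered distribution. It is divergence-free and has the same curl as $\D F$.
\item If $F\in L^2_{\rm loc}$, $r\geq1$ and $\phi\in\mc D(B_{2r})$, then
\begin{equation*}
\big|\langle\P\D F-\D F,\phi\rangle\big|\lesssim\|F\|_{L^2(B_{4r})}\|\D(\phi)\|_{L^2}+r\|\phi\|_{L^2}\int\frac{|F|}{\jx^3}\dx.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\nabla\phi-\nabla\P\phi=\nabla^2E*\D(\phi)$, which equals
\begin{equation*}
(\chi E)*\nabla^2\D(\phi)+\sum_k\nabla^2\partial_k\big((1-\chi)E\big)*\phi_k.
\end{equation*}
The first kernel is integrable with compact support, and the second is $O(\jx^{-3})$. The bound in (i) follows from $\jx\leq2\langle x-y\rangle\langle y\rangle$. The divergence and curl are read off from $\P\nabla\varphi=0$ and $\P\nabla^\perp\varphi=\nabla^\perp\varphi$.

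For (ii), split the integral of $F:\nabla^2E*\D(\phi)$ at $|x|=4r$. Inside, use Plancherel's bound $\|\nabla^2E*\D(\phi)\|_{L^2}\leq\|\D(\phi)\|_{L^2}$. Outside, we have $|x-y|\geq|x|/2$ for $y$ in the support of $\phi$. Moving the divergence onto $E$ gives $|\nabla^2E*\D(\phi)|\lesssim\jx^{-3}\|\phi\|_{L^1}\lesssim\jx^{-3}r\|\phi\|_{L^2}$.
\end{proof}

\section{Weak Solutions and Yudovich Solutions}\label{s:definitions}

We write $u\in L^\infty_{\rm loc}(\R_+;Y_\alpha)$ when $u$ is a measurable function of $(t,x)$ and $\|u(t)\|_{Y_\alpha}$ is essentially bounded on bounded intervals.

\begin{defi}[Weak solution]\label{d:weak}
A field $u\in L^\infty_{\rm loc}(\R_+;Y_\alpha)$ is a weak solution with datum $u_0\in Y_\alpha$ if, for every divergence-free $\phi\in\mc D(\R_+\times\R^2;\R^2)$,
\begin{equation*}
\int_0^\infty\!\!\int\big\{u\cdot\partial_t\phi+u\otimes u:\nabla\phi\big\}\dx\dt+\int u_0\cdot\phi(0)\dx=0.
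\end{equation*}
\end{defi}

Since $\alpha<\frac12$, we have $\int|u|^2\jx^{-3}\dx\approx\|u\|_{1/2}^2\lesssim\|u\|_{L^2_\alpha}^2$ by \eqref{eq:dilation}. Lemma \ref{l:Leray} therefore gives a meaning to the next definition.

\begin{defi}[Yudovich solution]\label{d:Yudovich}
A field $u\in L^\infty_{\rm loc}(\R_+;Y_\alpha)$ is a Yudovich solution with datum $u_0\in Y_\alpha$ if, for every $t\geq0$,
\begin{equation}\label{eq:mild}
u(t)=u_0-\P\D\int_0^tu\otimes u\,{\rm d}s\qquad\text{in }\mc S'.
\end{equation}
\end{defi}

The right-hand side of \eqref{eq:mild} is continuous in $t$ with values in $\mc S'$. By weak lower semicontinuity, the bounds on $\|u(t)\|_{Y_\alpha}$ thus hold at every time. For the same reason, if \eqref{eq:mild} holds for almost every $t$, then $u$ becomes a Yudovich solution after a change on a null set of times.

A Yudovich solution is a weak solution, because $\P\phi=\phi$ when $\D(\phi)=0$. Its dilates $u^R(t,x)=R^{-1}u(t,Rx)$ are Yudovich solutions, and $\|\curl(u^R)\|_{L^\infty}=\|\curl(u)\|_{L^\infty}$.

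\begin{rmk}\label{r:time}
By Lemma \ref{l:local} and Lemma \ref{l:Leray}(ii), a Yudovich solution is bounded in $L^\infty([0,T];H^1(B_{2r}))$ and in $W^{1,\infty}([0,T];H^{-1}(B_{2r}))$, with bounds that depend only on $r$ and $\sup_{[0,T]}\|u\|_{Y_\alpha}$. In particular $u\in C^0(\R_+;L^2_{\rm loc})$.
\end{rmk}

\section{Existence of Solutions}\label{s:existence}

\subsection{The Weighted Energy Inequality and Global Bounds}

\begin{prop}\label{p:energy}
Let $\alpha<\beta<1-\alpha$, and let $u,v$ be Yudovich solutions. Set $w=u-v$, $U=|u|+|v|$ and $L(t)=\sup_xU(t,x)/\jx$. Then $\|w\|_\beta^2$ is locally Lipschitz in time and, almost everywhere,
\begin{equation}\label{eq:energy}
\ddt\|w\|_\beta^2\leq2\int\rho_\beta|\nabla v||w|^2\dx+C\big(L+\|U\|_{1-\beta}\big)\|w\|_\beta^2.
\end{equation}
\end{prop}

\begin{proof}
We have $\partial_tw=-\P\D F$, where $F=u\otimes w+w\otimes v$ satisfies $|F|\leq U|w|$. Let $r\geq1$. By Remark \ref{r:time} and the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Temam}, the function $\|\chi_rw\|_{L^2}^2$ is absolutely continuous, with derivative $2\langle\partial_tw,\phi\rangle$ for $\phi=\chi_r^2w$. Since $u$ is divergence-free,
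\begin{equation*}
-\langle\D F,\phi\rangle=\frac12\int|w|^2u\cdot\nabla(\chi_r^2)\dx-\int\chi_r^2\,w\cdot(w\cdot\nabla)v\dx,
\end{equation*}
and the first integral is at most $CL\|w\|^2_{L^2(B_{2r})}$ in absolute value.

The remaining term $\langle\P\D F-\D F,\phi\rangle$ is estimated by Lemma \ref{l:Leray}(ii), which extends by density to $\phi\in H^1_0(B_{2r})$. As $\D(\phi)=w\cdot\nabla(\chi_r^2)$, we have
\begin{equation*}
\|F\|_{L^2(B_{4r})}\|\D(\phi)\|_{L^2}\lesssim Lr\|w\|_{L^2(B_{4r})}\cdot r^{-1}\|w\|_{L^2(B_{2r})},
\end{equation*}
while \eqref{eq:basic} gives
\begin{equation*}
r\|\phi\|_{L^2}\int\frac{|F|}{\jx^3}\dx\lesssim r^{2+\beta}\|w\|_\beta\cdot\|U\|_{1-\beta}\|w\|_\beta.
\end{equation*}
Altogether,
\begin{equation*}
\Big|\ddt\|\chi_rw\|_{L^2}^2\Big|\leq2\int\chi_r^2|\nabla v||w|^2\dx+CL\|w\|_{L^2(B_{4r})}^2+Cr^{2+\beta}\|U\|_{1-\beta}\|w\|_\beta^2.
\end{equation*}
Multiply by $r^{-2-2\beta}$ and sum over the dyadic radii. Since $\sum_r r^{-\beta}<\infty$, the sum of the right-hand sides is bounded by the right-hand side of \eqref{eq:energy}. That quantity is locally bounded in time, by \eqref{eq:dilation}, \eqref{eq:pointwise} and Lemma \ref{l:covering} with $q=2$. So the series can be integrated term by term, and the result follows.
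\end{proof}

Taking $v=0$ gives the global bound.

\begin{thm}\label{t:bound}
Let $u$ be a Yudovich solution with $\|\omega(t)\|_{L^\infty}\leq\Omega$ on $[0,T]$. There is a constant $C_0=C_0(\alpha)$ such that, for $0\leq t\leq T$ and
\begin{equation*}
R\geq R_0:=\Big(1+C_0T(1+\Omega T)\|u_0\|_{L^2_\alpha}\Big)^{\frac1{1-\alpha}},
\end{equation*}
we have
\begin{equation}\label{eq:tail}
R^{-1-\alpha}\|u(t)\|_{L^2(B_R)}\lesssim\sup_{s\geq R}s^{-1-\alpha}\|u_0\|_{L^2(B_s)}.
\end{equation}
In particular $\|u(t)\|_{L^2_\alpha}\lesssim R_0^{1+\alpha}\|u_0\|_{L^2_\alpha}$.
\end{thm}

\begin{proof}
Let $y(t)=\|u^R(t)\|_{1/2}$ and $\epsilon=(1+\Omega T)^{-1}$. Apply Proposition \ref{p:energy} to the solutions $u^R$ and $0$ with $\beta=\frac12$, and bound $L$ by \eqref{eq:pointwise}. This gives
\begin{equation*}
(y^2)'\leq C_1\big(\epsilon\Omega+\epsilon^{-1}y\big)y^2.
\end{equation*}
We have $\epsilon\Omega\leq1/T$. So, as long as $y\leq\epsilon/T$, we get $(y^2)'\leq2C_1y^2/T$ and hence $y(t)\leq e^{C_1}y(0)$. By \eqref{eq:dilation},
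\begin{equation*}
y(0)\leq CR^{\alpha-1}\|u_0\|_{L^2_\alpha}\leq\frac{C}{C_0}\,\frac\epsilon T.
\end{equation*}
If $C_0>Ce^{C_1}$, the continuous function $y$ therefore never reaches $\epsilon/T$ on $[0,T]$, and $y(t)\leq e^{C_1}y(0)$ on the whole interval. Multiplying by $R^{1-\alpha}$ and using \eqref{eq:dilation} on both sides gives \eqref{eq:tail}. For the last assertion, bound the integrals over smaller balls by the integral over $B_{R_0}$.
\end{proof}

\subsection{Construction of a Solution}

We use the classical theorem of Yudovich \cite{Y} in the following form (see \cite[Chapter 5]{Chemin}). If $u_0\in L^2$ is divergence-free and compactly supported, with bounded vorticity, then the equation $\partial_tu+\P\D(u\otimes u)=0$ has a solution $u\in C^0(\R_+;L^2)$ with $u(0)=u_0$ and $\|\omega(t)\|_{L^\infty}\leq\|\omega_0\|_{L^\infty}$. Since $L^2\subset L^2_\alpha$, it satisfies Definition \ref{d:Yudovich}.

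\begin{thm}\label{t:existence}
Every $u_0\in Y_\alpha$ is the datum of a Yudovich solution such that $\|\omega(t)\|_{L^\infty}\leq\|\omega_0\|_{L^\infty}$ for all $t\geq0$.
\end{thm}

\begin{proof}
Write $u_0=\nabla^\perp\psi_n$, where $\psi_n$ has mean zero on $B_{2n}$, and set $u_{0,n}=\nabla^\perp(\chi_n\psi_n)$. This field is divergence-free, compactly supported, and equal to $u_0$ on $B_n$. Poincar\'e's inequality gives $\|u_{0,n}\|_{L^2}\lesssim\|u_0\|_{L^2(B_{2n})}$, and so $\|u_{0,n}\|_{L^2_\alpha}\lesssim\|u_0\|_{L^2_\alpha}$. Since $|\psi_n|\leq4n\|u_0\|_{L^\infty(B_{2n})}$ on $B_{2n}$, we also have
\begin{equation*}
\|\curl(u_{0,n})\|_{L^\infty}=\|\Delta(\chi_n\psi_n)\|_{L^\infty}\leq\|\omega_0\|_{L^\infty}+Cn^{-1}\|u_0\|_{L^\infty(B_{2n})}.
\end{equation*}
The last term tends to $0$: use \eqref{eq:pointwise} with $\beta=\frac12$, and let $n\to\infty$ and then $\epsilon\to0$.

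Let $u_n$ be the solutions given by Yudovich's theorem. By Theorem \ref{t:bound}, they are bounded in $L^\infty([0,T];Y_\alpha)$ for each $T$. By Remark \ref{r:time} and the theorems of Rellich and Ascoli, a subsequence converges in $C^0([0,T];L^2(B_r))$ for all $T$ and $r$. The limit $u$ inherits the $L^2_\alpha$ bound, and $\|\omega(t)\|_{L^\infty}\leq\|\omega_0\|_{L^\infty}$. Because
\begin{equation*}
\int_{|x|>r}|f|^2\jx^{-3}\dx\lesssim r^{2\alpha-1}\|f\|^2_{L^2_\alpha}\qquad(r\geq1),
\end{equation*}
we have $\sup_{[0,T]}\|u_n-u\|_{1/2}\to0$ along the subsequence. Hence $u_n\otimes u_n\to u\otimes u$ in $L^1(\jx^{-3}\dx)$, uniformly on $[0,T]$, and we can pass to the limit in \eqref{eq:mild} by Lemma \ref{l:Leray}(i).
\end{proof}

\section{Uniqueness and Stability of Yudovich Solutions}\label{s:uniqueness}

\begin{thm}\label{t:stability}
Any two Yudovich solutions $u,v$ satisfy \eqref{eq:Holder} for $\alpha\leq\gamma<1-\alpha$. In particular, a Yudovich solution is determined by its datum.
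\end{thm}

\begin{proof}
We may assume $K>0$. Let $w=u-v$ and $U=|u|+|v|$. Fix $\beta$ with $\gamma<\beta<1-\alpha$, and let $R\geq1$. We apply Proposition \ref{p:energy} to $u^R$ and $v^R$. On $[0,T]$, inequalities \eqref{eq:dilation} and \eqref{eq:pointwise} give
\begin{equation*}
\|U^R\|_\beta\leq N:=CR^{\gamma-1}K,\qquad\|U^R\|_{1-\beta}\lesssim K,\qquad\sup_x\frac{U^R}{\jx}\lesssim K.
\end{equation*}
Let $z(t)=N^{-2}\|w^R(t)\|_\beta^2$. Since $|w|\leq U$, we have $z\leq1$. Since $N\lesssim K$, H\"older's inequality and Lemma \ref{l:covering} give, for every $q\geq2$,
\begin{equation*}
\int\rho_\beta|\nabla v^R||w^R|^2\dx\leq\Big(\int\rho_\beta|\nabla v^R|^q(U^R)^2\dx\Big)^{\frac1q}\|w^R\|_\beta^{2-\frac2q}\lesssim qKN^2z^{1-\frac1q}.
\end{equation*}
So \eqref{eq:energy} yields Yudovich's inequality $z'\lesssim Kqz^{1-1/q}$, for almost every $t$ and all $q\geq2$.

On an interval $[s,T]$ where $z>0$, choose $q=q(t)=2-\log z(t)$. Then $z^{-1/q}\leq e$, so $q'=-z'/z\geq-CKq$. It follows that $q(T)\geq\theta q(s)$ with $\theta=e^{-CKT}$, and hence
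\begin{equation*}
z(T)\leq e^2z(s)^\theta.
\end{equation*}
If $z(T)>0$, then $z$ has no zero in $[0,T]$, since otherwise we could let $s$ decrease to the last zero. Thus $z(T)\leq e^2z(0)^\theta$ in all cases, which means that
\begin{equation*}
R^{1-\gamma}\|w^R(T)\|_\beta\leq e\,\big(R^{1-\gamma}\|w^R(0)\|_\beta\big)^\theta(CK)^{1-\theta}.
\end{equation*}
Take the supremum over $R\geq1$ and use \eqref{eq:dilation} on both sides.
\end{proof}

\begin{rmk}\label{r:largeGamma}
H\"older continuity holds for $\gamma\geq1-\alpha$ as well. Write $\frac12=\kappa\gamma+(1-\kappa)\alpha$ with $0<\kappa<1$. The definition of the norms gives $\|f\|_{L^2_\gamma}\leq\|f\|_{L^2_{1/2}}\leq\|f\|_{L^2_\gamma}^\kappa\|f\|_{L^2_\alpha}^{1-\kappa}$. So \eqref{eq:Holder} for the exponent $\frac12$ implies $\|w(T)\|_{L^2_\gamma}\lesssim\|w(0)\|_{L^2_\gamma}^{\kappa\theta}K^{1-\kappa\theta}$.
\end{rmk}

\section{The Pressure and the Far-Field Condition}\label{s:pressure}

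It remains to show that \eqref{eq:farField} singles out the Yudovich solution among the weak solutions. No continuity in time is assumed.

\begin{thm}\label{t:farField}
A Yudovich solution satisfies \eqref{eq:farField} for every $t\geq0$. Conversely, a weak solution that satisfies \eqref{eq:farField} for almost every $t$ agrees at almost every time with a Yudovich solution with the same datum.
\end{thm}

\begin{proof}
\textbf{STEP 1: if $\int|F|\jx^{-3}\dx<\infty$, then $\P\D F\in\mc S'_h$.} Let $\psi_\lambda=\lambda^{-2}\psi_1(\cdot/\lambda)$ be the kernel of $\chi(\lambda D)$, with $\lambda\geq1$, and let $e_1,e_2$ be the standard basis. Lemma \ref{l:Leray}(i) and scaling give $|\nabla\P(\psi_\lambda e_k)(x)|\lesssim(\lambda+|x|)^{-3}$. For $\phi\in\mc S$, the inequality $\lambda+|x|\leq(\lambda+|x-y|)(1+|y|)$ then yields
\begin{equation*}
\big|\nabla\P\chi(\lambda D)\phi\big|=\Big|\sum_k\nabla\P(\psi_\lambda e_k)*\phi_k\Big|\leq\frac{C(\phi)}{(\lambda+|x|)^3}.
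\end{equation*}
Hence, by dominated convergence,
\begin{equation*}
\big|\langle\chi(\lambda D)\P\D F,\phi\rangle\big|\leq C(\phi)\int\frac{|F|}{(\lambda+|x|)^3}\dx\longrightarrow0\qquad\text{as }\lambda\to\infty.
\end{equation*}
In view of \eqref{eq:mild}, this proves the first assertion.

\medskip
\textbf{STEP 2: the converse.} Let $u$ be a weak solution, and set
\begin{equation*}
h(t)=u(t)-u_0+\P\D\int_0^tu\otimes u\,{\rm d}s\in\mc S'.
\end{equation*}
In Definition \ref{d:weak}, take $\phi(t,x)=\nabla^\perp\varphi(x)\int_t^\infty b$, with $\varphi\in\mc D(\R^2)$ and $b\in\mc D(]0,\infty[)$. We obtain $\int b(t)\langle h(t),\nabla^\perp\varphi\rangle\dt=0$. Letting $\varphi$ run through a countable dense set, we see that $\curl h(t)=0$ for almost every $t$. Since also $\D h(t)=0$, the tempered distribution $h(t)$ is harmonic. Its Fourier transform is then supported at the origin, so $\chi(\lambda D)h(t)=h(t)$. By Step 1,
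\begin{equation*}
\chi(\lambda D)\big(u(t)-u_0\big)\longrightarrow h(t)\qquad\text{in }\mc S'.
\end{equation*}
Thus \eqref{eq:farField} forces $h(t)=0$ for almost every $t$, and this is \eqref{eq:mild}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{t:main})]
By Theorem \ref{t:farField}, the weak solutions that satisfy \eqref{eq:farField} are exactly the Yudovich solutions. There is one by Theorem \ref{t:existence}, and only one by Theorem \ref{t:stability}. Its continuity in time is given by Remark \ref{r:time}, the vorticity bound by Theorem \ref{t:existence}, and \eqref{eq:growth} by Theorem \ref{t:bound}. The distribution
\begin{equation*}
\partial_tu+\D(u\otimes u)=\D(u\otimes u)-\P\D(u\otimes u)
\end{equation*}
is curl-free by Lemma \ref{l:Leray}(i), so it has the form $-\nabla\pi$ by the Poincar\'e lemma for distributions. As \eqref{eq:Euler} determines $\nabla\pi$ from $u$, the pressure is unique up to a function of time. This proves (i).

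Point (ii) follows by letting $R\to\infty$ in \eqref{eq:tail}.

Inequality \eqref{eq:Holder} is Theorem \ref{t:stability}. Finally, suppose that the vorticities of $u_0$ and $v_0$ are bounded by $\Omega$, and that $\|u_0-v_0\|_{L^2_\alpha}\leq1$. By (i), we can choose $K$ depending only on $\alpha$, $T$, $\Omega$ and $\|u_0\|_{L^2_\alpha}$. Then \eqref{eq:Holder} with $\gamma=\alpha$ gives the continuity at $u_0$ asserted in (iii).
\end{proof}

\begin{thebibliography}{99}
{\small

\bibitem{Chemin} J.-Y. Chemin: \textit{Perfect Incompressible Fluids}. Oxford University Press, 1998.

\bibitem{CZ} V. Chepyzhov and S. Zelik: \textit{Infinite energy solutions for dissipative Euler equations in $\R^2$}. J. Math. Fluid Mech. 17 (2015); arXiv:1501.00684.

\bibitem{Cobb} D. Cobb: \textit{Bounded solutions in incompressible hydrodynamics}. J. Funct. Anal. 286 (2024).

\bibitem{CK} D. Cobb and H. Koch: \textit{Unbounded Yudovich solutions of the Euler equations}. arXiv:2410.05054 (2024).

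\bibitem{CoKe} E. Cozzi and J. P. Kelliher: \textit{Well-posedness of the 2D Euler equations when velocity grows at infinity}. Discrete Contin. Dyn. Syst. 39 (2019); arXiv:1709.07422.

\bibitem{FL} P. G. Fern\'andez-Dalgo and P. G. Lemari\'e-Rieusset: \textit{Weak solutions for Navier--Stokes equations with initial data in weighted $L^2$ spaces}. Arch. Ration. Mech. Anal. 237 (2020).

\bibitem{ILN} G. Iyer, M. C. Lopes Filho and H. J. Nussenzveig Lopes: \textit{Incompressible 2D Euler equations with non-decaying random initial vorticity}. arXiv:2512.07096 (2025).

\bibitem{Serfati} P. Serfati: \textit{Solutions $C^\infty$ en temps, $n$-log Lipschitz born\'ees en espace et \'equation d'Euler}. C. R. Acad. Sci. Paris S\'er. I Math. 320 (1995).

\bibitem{Stein} E. M. Stein: \textit{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{Temam} R. Temam: \textit{Navier--Stokes Equations. Theory and Numerical Analysis}. North-Holland, 1977.

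\bibitem{Y} V. I. Yudovich: \textit{Non-stationary flow of an ideal incompressible liquid}. USSR Comput. Math. Math. Phys. 3 (1963).

\bibitem{Z} S. Zelik: \textit{Infinite energy solutions for damped Navier--Stokes equations in $\R^2$}. J. Math. Fluid Mech. 15 (2013); arXiv:1203.5733.

}
\end{thebibliography}

\end{document}
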